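\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dmin}{d_{\min}^N}

\title[Sedimentation without reflections]{Sedimentation in Stokes flow without the method of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mecherbet's theorems on $N$ inertialess rigid spheres of radius $r_0/N$ settling in a Stokes fluid: the minimal distance and the concentration are controlled up to a time independent of $N$, and the empirical measure stays close to the solution of the transport-Stokes equation. The method of reflections is replaced by one energy estimate, which gives the velocity of every particle up to $O(N^{-1/2})$. The smallness assumption of the original statements is not needed.
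\end{abstract}

\maketitle

\section{Introduction}
Let $B_i=B(x_i,R)$, $1\le i\le N$, be $N\geq2$ rigid spheres of radius $R=r_0/N$, where $r_0>0$ is fixed. The velocity and the pressure of the surrounding fluid solve
\begin{equation}\label{stokes}
\left\{
\begin{array}{ll}
-\Delta u^N+\nabla p^N=0,\quad \div u^N=0&\text{in }\R^3\setminus\bigcup_i\overline{B_i},\\[2pt]
u^N=V_i+\Omega_i\times(x-x_i)&\text{in }\overline{B_i},\\[2pt]
u^N(x)\to0&\text{as }|x|\to\infty.
\end{array}
\right.
\end{equation}
The spheres have no inertia, so their linear and angular velocities $V_i,\Omega_i$ are fixed by the balance of forces and torques:
\begin{equation}\label{motion}
\dot x_i=V_i,\qquad \int_{\partial B_i}\sigma n+mg=0,\qquad \int_{\partial B_i}(x-x_i)\times\sigma n=0.
\end{equation}
Here $\sigma=2D(u^N)-p^N\mathbb I$, $D$ is the symmetric gradient, and the normal $n$ points out of $B_i$. The weight is scaled as $mg=6\pi R\,\kappa g$, where $\kappa g\neq0$, the settling velocity of an isolated sphere, does not depend on $N$. The question is to compare the empirical measure $\rho^N(t)=\frac1N\sum_i\delta_{x_i(t)}$ with the solution of the transport-Stokes equation
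\begin{equation}\label{limit}
\left\{
\begin{array}{l}
\partial_t\rho+\div\big((\kappa g+u)\rho\big)=0,\qquad\rho(0)=\rho_0,\\[2pt]
-\Delta u+\nabla p=6\pi r_0\,\rho\,\kappa g,\qquad\div u=0.
\end{array}
\right.
\end{equation}

Jabin and Otto \cite{JO} identified the regime in which the spheres settle as if they were alone. H\"ofer \cite{Hofer} derived \eqref{limit} for non-rotating spheres with minimal distance of order $N^{-1/3}$. Mecherbet \cite{Mecherbet} included rotations, allowed minimal distances of order $N^{-1/2}$ and obtained a rate of convergence, for short times and under a smallness assumption. H\"ofer and Schubert then treated the effective viscosity \cite{HS1}, small inertia \cite{HS2} and, for binary interactions, configurations containing close pairs \cite{HS3}. Our purpose is to give an elementary proof of the two main theorems of \cite{Mecherbet}.

\subsection{Assumptions and main results}
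We write $d_{ij}=|x_i-x_j|$ and $\dmin=\min_{i\ne j}d_{ij}$. The following class is that of \cite{Mecherbet}, which builds on \cite{Hillairet}.

\begin{definition}[Admissible configurations]
Let $(\lambda^N)_N$ be a sequence of positive numbers. The concentration $M^N$ of $X^N=(x_1,\dots,x_N)$ is the largest number of centers contained in a cube $x+[-\lambda^N,\lambda^N]^3$, $x\in\R^3$. Given $\bar M,\mathcal E>0$, we write $X^N\in\mathcal X(\bar M,\mathcal E)$ if
\begin{equation}\label{hyp}
M^N\le\bar MN|\lambda^N|^3\qquad\text{and}\qquad|\lambda^N|^3\le\mathcal E|\dmin|^2.
\end{equation}
\end{definition}

The first theorem propagates these bounds.

\begin{theorem}\label{thm1}
Let $r_0,\bar M,\mathcal E>0$. There exist $N^*=N^*(r_0,\bar M,\mathcal E)$ and $T=T(r_0,\bar M,\mathcal E,\kappa|g|)>0$ such that, if $N\ge N^*$ and $X^N(0)\in\mathcal X(\bar M,\mathcal E)$, the solution of \eqref{stokes}--\eqref{motion} exists on $[0,T]$ and
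\begin{equation}\label{control}
\dmin(t)\ge\tfrac12\dmin(0),\qquad M^N(t)\le8^4M^N(0)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

The second one is the mean-field limit, in the Wasserstein distance $W_1$.

\begin{theorem}\label{thm2}
Let $N\ge N^*$ and $X^N(0)\in\mathcal X(\bar M,\mathcal E)$. Let $T$ be the time of Theorem \ref{thm1}, or any other time up to which the solution exists and satisfies \eqref{control}. Let $\rho_0$ be a bounded probability density and $\rho$ the solution of \eqref{limit}. Then, for all $t\in[0,T]$,
\begin{equation}\label{rate}
W_1(\rho^N(t),\rho(t))\le\Big(W_1(\rho^N(0),\rho_0)+\frac{C_1t}{\sqrt N}\Big)e^{C_2t},
\end{equation}
where $C_1,C_2$ depend only on $(r_0,\bar M,\mathcal E,\|\rho_0\|_{L^\infty},\kappa|g|)$.
\end{theorem}

\begin{remark}
These statements contain those of \cite{Mecherbet}. Indeed, \eqref{hyp} and $M^N\ge1$ give $N^{-1/2}\le(\bar M\mathcal E)^{1/2}\dmin(0)$. Hence, after a change of $C_1$, \eqref{rate} implies the bound stated there,
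\[
W_1(\rho^N(t),\rho(t))\le C_1\big(\lambda^N+\dmin(0)\,t+W_1(\rho^N(0),\rho_0)\big)e^{C_2t}.
\]
We do not use the other assumptions of \cite{Mecherbet}, namely the smallness of $r_0\bar M^{1/3}$, the regularity of $\rho_0$, and the conditions $\lambda^N\ge\dmin(0)/2$, $\lambda^N\to0$, $|\lambda^N|^2/\dmin(0)\to0$.
\end{remark}

The proofs rest on the quantity
\[
S^N:=\max_i\frac1N\sum_{j\ne i}\frac1{d_{ij}^2},
\]
which is bounded on $\mathcal X(\bar M,\mathcal E)$. When $S^N$ is bounded, the sum of the $N$ single-sphere flows has bounded gradient in the particles. It can therefore be made constant in each of them by a correction of size $(NR^3)^{1/2}$ in $\dot H^1$, and by orthogonality the corrected field is equally close to $u^N$. Reading off the velocity of one particle by the Sobolev inequality costs a factor $R^{-1/2}$, which leaves an error of order $N^{-1/2}$. This is just enough, because a bound on $S^N$ also forces all distances to be at least of order $N^{-1/2}$. Thus $|V_i-V_j|\le Ld_{ij}$ with $L$ independent of $N$, and both theorems follow by Gronwall's lemma.

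\subsection{Discussion about the earlier proofs}
The known derivations of \eqref{limit} have two parts: an estimate of the implicitly defined velocities $V_i$, and a mean-field argument.

For the second part, \cite{Mecherbet} follows Hauray \cite{Hauray} and Hauray and Jabin \cite{HJ}, with a mollified density, a truncated kernel and the distance $W_\infty$. H\"ofer and Schubert have since shown that Dobrushin's coupling argument \cite{Dobrushin} applies directly once $S^N$ is bounded; see \cite[Theorem 2.1]{HS2} and \cite[Section 2.2]{HS3}. Section \ref{sec:mf} is their computation for $W_1$, and we claim no novelty for it. The use of sums such as $S^N$ to control the distances goes back to \cite{JO,Hofer}.

Our simplification concerns the first part, where most of the work lies. In \cite{JO,Hofer,Mecherbet} it is done by the method of reflections. The shortest route we know in the literature is that of \cite{HS1}, which imports two results obtained by this method: the Lipschitz estimate \cite[Lemma 3.16]{Hofer}, and the uniform estimate \cite[Corollary 2.7]{Hofer2}, whose proof goes through a $\dot W^{1,q}$ theory based on Calder\'on--Zygmund estimates. In \cite{HS2}, the distances are controlled through a representation formula for the forces. These tools also cover situations that we do not address, such as $NR\to\infty$ or particles with inertia.

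The Hilbert space structure that we use is classical \cite{Luke,Hofer2}, and energy comparisons are a standard way to estimate averaged quantities in suspensions, see for instance \cite{GVH,HH,HS2}. Reflections are invoked because the dynamics requires pointwise information \cite[Section 1.1]{Hofer2}. Our observation is that, for $R=r_0/N$, the energy estimate alone determines each velocity accurately enough. No iteration, no estimate of stresslets or angular velocities, and no singular integral theory is needed.

\subsection{Outline and notations}
Section \ref{sec:stokes} recalls the weak form of \eqref{stokes}--\eqref{motion} and Stokes' solution for one sphere. The velocities are estimated in Section \ref{sec:velocity}, and Theorem \ref{thm1} is proved in Section \ref{sec:control}. Section \ref{sec:limit} recalls what is meant by the solution of \eqref{limit}, and Theorem \ref{thm2} is proved in Section \ref{sec:mf}. The appendix contains three calculus lemmas.

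The letter $C$ denotes universal constants, and $\gamma:=r_0\kappa|g|$. For $x\ne0$ we set
\[
\Phi(x)=\frac1{8\pi}\Big(\frac{\mathbb I}{|x|}+\frac{x\otimes x}{|x|^3}\Big),\qquad K(x)=6\pi r_0\,\Phi(x)\kappa g,\qquad\omega(x)=\frac1{|x|^2},
\]
and we agree that $K(0)=0$ and $\omega(0)=0$. In particular
\[
K*\rho^N(x_i)=\frac1N\sum_{j\ne i}K(x_i-x_j),\qquad S^N=\max_i\,\omega*\rho^N(x_i).
\]

\section{Reminder on the Stokes equations}\label{sec:stokes}
\subsection{Weak formulation}
Let $\dot H^1_\sigma$ be the space of divergence-free fields $\phi\in L^6(\R^3)$ with $\nabla\phi\in L^2(\R^3)$. It is a Hilbert space for
\[
\langle\phi,\psi\rangle=\int_{\R^3}\nabla\phi:\nabla\psi=2\int_{\R^3}D(\phi):D(\psi),
\]
and the Sobolev inequality reads $\|\phi\|_{L^6}\le C\|\nabla\phi\|_{L^2}$. A field $\phi$ is \emph{rigid} in $B_i$ if it has the form $a+b\times(x-x_i)$ there. In that case $\phi(x_i)=a$ is the mean of $\phi$ over $B_i$.

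Assume $\dmin>2R$, and let $\mathcal H\subset\dot H^1_\sigma$ be the closed subspace of fields that are rigid in every $B_i$. Testing \eqref{stokes} with $\phi\in\mathcal H$ and using the balance laws in \eqref{motion} gives the usual weak formulation
\begin{equation}\label{weak}
u^N\in\mathcal H,\qquad\langle u^N,\phi\rangle=mg\cdot\sum_{i=1}^N\phi(x_i)\quad\text{for all }\phi\in\mathcal H.
\end{equation}
It has a unique solution by the Riesz theorem, and $V_i=u^N(x_i)$.

\begin{remark}[Local existence]\label{local}
We recall why the $V_i$ are smooth functions of the configuration on the open set $\{\dmin>2R\}$, so that the Cauchy--Lipschitz theorem applies to \eqref{motion}. Choose $\chi_i\in C_c^\infty(\R^3)$ with disjoint supports and $\chi_i=1$ near $\overline{B_i}$. For $(x_i')$ close to $(x_i)$, the diffeomorphism $\Theta(x)=x+\sum_i\chi_i(x)(x_i'-x_i)$ translates $B_i$ onto $B(x_i',R)$. The Piola transform $\phi\mapsto\big((\det\nabla\Theta)^{-1}\nabla\Theta\,\phi\big)\circ\Theta^{-1}$ identifies the two spaces $\mathcal H$ and preserves the values at the centers. It turns \eqref{weak} into a problem on a fixed space, with a fixed right-hand side and a coercive bilinear form depending smoothly on $(x_i')$.
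\end{remark}

\subsection{The flow around one sphere}
The flow generated by $B(0,R)$ translating with velocity $\kappa g$ is given by Stokes' formula \cite[Section 3.3.1]{KK}:
\[
U(x)=\kappa g\quad\text{if }|x|\le R,\qquad U(x)=\frac{K(x)}N+\frac{R^3}{4|x|^3}\Big(\mathbb I-3\frac{x\otimes x}{|x|^2}\Big)\kappa g\quad\text{if }|x|>R.
\]
It exerts on the sphere the force $-6\pi R\kappa g=-mg$ and no torque. So $U_j:=U(\cdot-x_j)\in\dot H^1_\sigma$ satisfies the one-sphere version of \eqref{weak}:
\begin{equation}\label{weak1}
\langle U_j,\phi\rangle=mg\cdot\phi(x_j)\qquad\text{for all }\phi\in\dot H^1_\sigma\text{ rigid in }B_j.
\end{equation}
Since $R\kappa|g|=\gamma/N$, the formula also shows that
\begin{equation}\label{decay}
|\nabla U(x)|\le\frac{C\gamma}{N|x|^2},\qquad\Big|U(x)-\frac{K(x)}N\Big|\le\frac{C\gamma R}{N|x|^2}\qquad\text{for }|x|>R.
\end{equation}

\section{Analysis of the stationary problem}\label{sec:velocity}
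In this section the time is fixed, and we assume that for some $S>0$
\begin{equation}\label{static}
S^N\le S\qquad\text{and}\qquad N\ge16r_0^2S.
\end{equation}
Keeping a single term in the definition of $S^N$, we get
\begin{equation}\label{sep}
\dmin\ge(NS)^{-1/2}\ge4R.
\end{equation}
In particular the balls $B(x_i,2R)$ are disjoint.

\begin{proposition}\label{velocity}
Under assumption \eqref{static}, for all $1\le i\le N$,
\[
\big|V_i-\kappa g-K*\rho^N(x_i)\big|\le\frac{C\gamma r_0S}{\sqrt N}.
\]
\end{proposition}

\begin{proof}
Let $v=\sum_jU_j$. By \eqref{weak} and \eqref{weak1},
\begin{equation}\label{orth}
\langle u^N-v,\phi\rangle=0\qquad\text{for all }\phi\in\mathcal H.
\end{equation}
In $B_i$ we have $v=\kappa g+h_i$, where $h_i=\sum_{j\ne i}U_j$. If $x\in B(x_i,2R)$ and $j\ne i$, then $|x-x_j|\ge d_{ij}/2>R$ by \eqref{sep}. Thus $h_i$ is smooth and divergence-free in $B(x_i,2R)$, and $|\nabla h_i|\le C\gamma S$ there by \eqref{decay}. Lemma \ref{cutoff} provides a smooth divergence-free field $z_i$, supported in $B(x_i,2R)$, such that
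\[
z_i=h_i-h_i(x_i)\quad\text{in }B_i,\qquad|\nabla z_i|\le C\gamma S\quad\text{in }\R^3.
\]
Set $z=\sum_iz_i$. The supports being disjoint, we have $\|\nabla z\|_{L^2}\le C\gamma S(NR^3)^{1/2}$, and $v-z$ equals the constant $\kappa g+h_i(x_i)$ in $B_i$. Consequently
\[
w:=u^N-v+z\in\mathcal H,\qquad w(x_i)=V_i-\kappa g-h_i(x_i).
\]
Taking $\phi=w$ in \eqref{orth} gives $\langle w,w\rangle=\langle z,w\rangle$, hence $\|\nabla w\|_{L^2}\le\|\nabla z\|_{L^2}$. As $w(x_i)$ is the mean of $w$ over $B_i$, the H\"older and Sobolev inequalities yield
\[
|w(x_i)|\le|B_i|^{-1/6}\|w\|_{L^6}\le CR^{-1/2}\,\gamma S(NR^3)^{1/2}=\frac{C\gamma r_0S}{\sqrt N}.
\]
Finally, $|h_i(x_i)-K*\rho^N(x_i)|\le C\gamma RS=C\gamma r_0S/N$ by \eqref{decay}.
\end{proof}

\begin{corollary}\label{lip}
Under assumption \eqref{static}, for all $i\ne j$,
\[
|V_i-V_j|\le L(S)\,d_{ij},\qquad L(S):=C\gamma S\big(1+r_0\sqrt S\big).
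\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{kernel} with $a=x_i-x_k$, $b=x_j-x_k$, and average over $1\le k\le N$. This gives $|K*\rho^N(x_i)-K*\rho^N(x_j)|\le C\gamma S\,d_{ij}$. The error in Proposition \ref{velocity} is at most $C\gamma r_0S^{3/2}d_{ij}$, because $N^{-1/2}\le\sqrt S\,d_{ij}$ by \eqref{sep}.
\end{proof}

\section{Control of the distances and of the concentration}\label{sec:control}
From now on we fix
\begin{equation}\label{constants}
S_0=\bar M\mathcal E+12\bar M^{2/3},\qquad S=8^5S_0,\qquad N^*=\lceil16r_0^2S\rceil,\qquad L=L(S).
\end{equation}
The factor $8^5$ lets the same $S$ serve for both theorems.

\begin{proof}[Proof of Theorem \ref{thm1}]
Set $T=(\log2)/L$. By Lemma \ref{sum}, $S^N(0)\le S_0$. So \eqref{sep} holds initially, and there is a local solution by Remark \ref{local}. Let $\tau>0$ be the supremum of the times $t\le T$ such that the solution exists on $[0,t]$ and
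\begin{equation}\label{half}
d_{ij}(s)\ge\tfrac12d_{ij}(0)\qquad\text{for all }i\ne j\text{ and }s\in[0,t].
\end{equation}
On $[0,\tau)$ we have $S^N\le4S_0\le S$, so Section \ref{sec:velocity} applies. There $\dmin\ge4R$, and the velocities are bounded by Proposition \ref{velocity}. Hence the solution extends beyond $\tau$. Corollary \ref{lip} gives $\frac{d}{dt}d_{ij}\ge-Ld_{ij}$, so that
\[
d_{ij}(t)\ge e^{-Lt}d_{ij}(0)\qquad\text{on }[0,\tau].
\]
If $\tau<T$, then $e^{-L\tau}>1/2$ and \eqref{half} persists after $\tau$, a contradiction. Thus \eqref{half} holds on $[0,T]$, which proves the first bound in \eqref{control}.

Consider now the centers lying, at a time $t\le T$, in a given cube of side $2\lambda^N$. By \eqref{half}, their initial positions form a set of diameter at most $4\sqrt3\lambda^N<8\lambda^N$. This set lies in an axis-parallel cube of side $8\lambda^N$, which is a union of $64$ cubes of side $2\lambda^N$. Therefore $M^N(t)\le64M^N(0)\le 8^4M^N(0)$.
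\end{proof}

\section{Reminder on the Wasserstein distance and on the limit equation}\label{sec:limit}
A coupling of two probability measures $\mu,\nu$ on $\R^3$ is a probability measure $\pi$ on $\R^3\times\R^3$ with marginals $\mu$ and $\nu$. By definition, $W_1(\mu,\nu)\in[0,\infty]$ is the infimum over all couplings of the cost $\int|x-y|\,d\pi(x,y)$.

For every bounded probability density $\rho_0$, equation \eqref{limit} has a unique global solution with $\rho$ bounded in $L^1\cap L^\infty(\R^3)$. Its velocity $u=K*\rho$ is bounded and Lipschitz in $x$, uniformly in time, and $\rho(t)=\rho_0\circ Y_t^{-1}$, where $Y_t$ is the volume-preserving flow defined by
\begin{equation}\label{flow}
\partial_tY_t(y)=\kappa g+\big(K*\rho(t)\big)(Y_t(y)),\qquad Y_0(y)=y.
\end{equation}
See \cite{Hofer} for the regular data considered in \cite{Mecherbet}, and \cite{HS1} for bounded data. We use this result only to identify the function $\rho$ of Theorem \ref{thm2}. Note that $\rho(t)$ is the image of $\rho_0$ under $Y_t$ and that $\|\rho(t)\|_{L^\infty}=\|\rho_0\|_{L^\infty}$. Splitting the integral at distance $1$ from $y$, we obtain
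\begin{equation}\label{Srho}
\omega*\rho(t)(y)\le4\pi\|\rho_0\|_{L^\infty}+1\qquad\text{for all }t\ge0,\ y\in\R^3.
\end{equation}

\section{Proof of Theorem \ref{thm2}}\label{sec:mf}
We follow \cite{Dobrushin,HS2,HS3} and keep the constants \eqref{constants}. By \eqref{control}, $X^N(t)\in\mathcal X(8^4\bar M,4\mathcal E)$ on $[0,T]$, so $S^N(t)\le S$ by Lemma \ref{sum}. Proposition \ref{velocity} then gives, on $[0,T]$,
\begin{equation}\label{ode}
\big|\dot x_i-\kappa g-K*\rho^N(x_i)\big|\le\frac{C_1}{\sqrt N},\qquad C_1:=C\gamma r_0S.
\end{equation}

We may assume that $W_1(\rho^N(0),\rho_0)<\infty$. Let $\pi_0$ be a coupling of $\rho^N(0)$ and $\rho_0$ with finite cost, and let $\pi_t$ be its image under $(x_i(0),y)\mapsto(x_i(t),Y_t(y))$. Then $\pi_t$ couples $\rho^N(t)$ and $\rho(t)$, so that
\[
W_1(\rho^N(t),\rho(t))\le Q(t):=\int|x-y|\,d\pi_t(x,y).
\]
The function $Q$ is finite and continuous, since all velocities are bounded. At time $s$,
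\[
K*\rho^N(x)-K*\rho(y)=\int\big(K(x-x')-K(y-y')\big)\,d\pi_s(x',y').
\]
Therefore \eqref{flow} and \eqref{ode} imply
\[
Q(t)\le Q(0)+\frac{C_1t}{\sqrt N}+\int_0^tI(s)\,ds,
\]
where
\[
I(s):=\iint|K(x-x')-K(y-y')|\,d\pi_s(x,y)\,d\pi_s(x',y').
\]
We apply Lemma \ref{kernel}, which also covers the case $x=x'$, and then use the symmetry between $(x,y)$ and $(x',y')$:
\begin{align*}
I(s)&\le C\gamma\iint\big(|x-y|+|x'-y'|\big)\big(\omega(x-x')+\omega(y-y')\big)\,d\pi_s(x,y)\,d\pi_s(x',y')\\
&=2C\gamma\int|x-y|\,\big(\omega*\rho^N(s)(x)+\omega*\rho(s)(y)\big)\,d\pi_s(x,y).
\end{align*}
For $\pi_s$-almost every $(x,y)$ the point $x$ is one of the centers, so $\omega*\rho^N(s)(x)\le S$. With \eqref{Srho}, this gives $I(s)\le C_2Q(s)$, where $C_2:=2C\gamma(S+4\pi\|\rho_0\|_{L^\infty}+1)$. By Gronwall's lemma,
\[
Q(t)\le\Big(Q(0)+\frac{C_1t}{\sqrt N}\Big)e^{C_2t}.
\]
Taking the infimum over $\pi_0$ proves \eqref{rate}.\qed

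\appendix
\section{Technical lemmas}
The three lemmas below are standard in substance. The first is the truncation of a divergence-free field by means of the vector potential of Poincar\'e's lemma.

\begin{lemma}\label{cutoff}
Let $h$ be smooth and divergence-free in $B(a,2R)$, with $|\nabla h|\le\ell$. There is a divergence-free field $z\in C_c^\infty(B(a,2R))$ such that $z=h-h(a)$ in $B(a,R)$ and $|\nabla z|\le C\ell$.
\end{lemma}

\begin{proof}
We may assume $a=0$ and $h(0)=0$. Set $A(x)=\int_0^1h(sx)\times sx\,ds$. Since $\div h=0$, we have $\curl_x\big(h(sx)\times sx\big)=\partial_s\big(s^2h(sx)\big)$, so $\curl A=h$. Moreover $|h|+|\nabla A|\le C\ell R$ and $|A|\le C\ell R^2$ in $B(0,2R)$. Take $\chi\in C_c^\infty(B(0,2R))$ equal to $1$ in $B(0,R)$, with $|\nabla^k\chi|\le CR^{-k}$ for $k=0,1,2$. Then $z=\curl(\chi A)=\chi h+\nabla\chi\times A$ has the required properties.
\end{proof}

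The second is the usual difference estimate for the Oseen tensor, with the convention $K(0)=0$, $\omega(0)=0$ as in \cite{HS3}.

\begin{lemma}\label{kernel}
For all $a,b\in\R^3$,
\[
|K(a)-K(b)|\le C\gamma\,|a-b|\,\big(\omega(a)+\omega(b)\big).
\]
\end{lemma}

\begin{proof}
If $a=0\ne b$, this is the bound $|K(b)|\le C\gamma/|b|$. The case $b=0\neq a$ is symmetric, and the case $a=b=0$ is trivial. Otherwise set $\hat a=a/|a|$ and $\hat b=b/|b|$, so that $|\hat a-\hat b|\le2|a-b|/|b|$. The kernel $K$ is homogeneous of degree $-1$, and on the unit sphere it is bounded by $C\gamma$ and $C\gamma$-Lipschitz. Hence
\[
|K(a)-K(b)|\le\frac{|K(\hat a)-K(\hat b)|}{|a|}+|K(\hat b)|\,\Big|\frac1{|a|}-\frac1{|b|}\Big|\le C\gamma\frac{|a-b|}{|a||b|},
\]
and $2/(|a||b|)\le\omega(a)+\omega(b)$.
\end{proof}

The last is a version of the counting estimates of \cite[Lemma 2.1]{JO} and \cite[Appendix A]{Mecherbet}.

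\begin{lemma}\label{sum}
If $X^N\in\mathcal X(\bar M,\mathcal E)$, then $S^N\le\bar M\mathcal E+12\bar M^{2/3}$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\nu(r)=\frac1N\#\{j\ne i:d_{ij}\le r\}$. Then $\nu\le1$, and $\nu(r)=0$ for $r<\dmin$. For $r\le\lambda^N$ we have $\nu(r)\le\bar M|\lambda^N|^3$. For $r\ge\lambda^N$, a closed ball of radius $r$ is covered by $\lceil r/\lambda^N\rceil^3\le8(r/\lambda^N)^3$ cubes of side $2\lambda^N$, so $\nu(r)\le8\bar Mr^3$. Therefore
\begin{align*}
\frac1N\sum_{j\ne i}\frac1{d_{ij}^2}=\int_0^\infty\nu(r)\,\frac{2\,dr}{r^3}
&\le\bar M|\lambda^N|^3\int_{\dmin}^\infty\frac{2\,dr}{r^3}+\int_0^\infty\min(8\bar Mr^3,1)\,\frac{2\,dr}{r^3}\\
&=\bar M\frac{|\lambda^N|^3}{|\dmin|^2}+12\bar M^{2/3}\le\bar M\mathcal E+12\bar M^{2/3}.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}
\bibitem{Dobrushin} R. L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. 13 (1979), 115--123.

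\bibitem{GVH} D. G\'erard-Varet and R. M. H\"ofer, \emph{Mild assumptions for the derivation of Einstein's effective viscosity formula}, Comm. Partial Differential Equations 46 (2021), 611--629.

\bibitem{Hauray} M. Hauray, \emph{Wasserstein distances for vortices approximation of Euler-type equations}, Math. Models Methods Appl. Sci. 19 (2009), 1357--1384.

\bibitem{HJ} M. Hauray and P.-E. Jabin, \emph{Particle approximation of Vlasov equations with singular forces: propagation of chaos}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 891--940.

\bibitem{Hillairet} M. Hillairet, \emph{On the homogenization of the Stokes problem in a perforated domain}, Arch. Ration. Mech. Anal. 230 (2018), 1179--1228.

\bibitem{HH} M. Hillairet and R. M. H\"ofer, \emph{Hindered settling of well-separated particle suspensions}, Pure Appl. Anal. 6 (2024), 581--609.

\bibitem{Hofer} R. M. H\"ofer, \emph{Sedimentation of inertialess particles in Stokes flows}, Comm. Math. Phys. 360 (2018), 55--101.

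\bibitem{Hofer2} R. M. H\"ofer, \emph{Convergence of the method of reflections for particle suspensions in Stokes flows}, J. Differential Equations 297 (2021), 81--109; arXiv:1912.04388.

\bibitem{HS1} R. M. H\"ofer and R. Schubert, \emph{The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 38 (2021), 1897--1927; arXiv:2008.04813.

\bibitem{HS2} R. M. H\"ofer and R. Schubert, \emph{Sedimentation of particles with very small inertia I: convergence to the transport-Stokes equation}, arXiv:2302.04637.

\bibitem{HS3} R. M. H\"ofer and R. Schubert, \emph{Propagation of chaos for first-order mean-field systems with non-attractive moderately singular interaction}, arXiv:2509.14022.

\bibitem{JO} P.-E. Jabin and F. Otto, \emph{Identification of the dilute regime in particle sedimentation}, Comm. Math. Phys. 250 (2004), 415--432.

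\bibitem{KK} S. Kim and S. J. Karrila, \emph{Microhydrodynamics: Principles and Selected Applications}, Butterworth-Heinemann, 1991.

\bibitem{Luke} J. H. C. Luke, \emph{Convergence of a multiple reflection method for calculating Stokes flow in a suspension}, SIAM J. Appl. Math. 49 (1989), 1635--1651.

\bibitem{Mecherbet} A. Mecherbet, \emph{Sedimentation of particles in Stokes flow}, Kinet. Relat. Models 12 (2019), 995--1044; arXiv:1806.07795.
\end{thebibliography}

\end{document}
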